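# Quasilocal energy and the dynamics of gravitational cavities of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lau has expressed the boundary Hamiltonian of general relativity through Ashtekar-type variables and the Sparling two-forms, and has constructed actions in which the corresponding densities are held fixed. This paper shows that such data determine an evolution in linearized theory. The dyad and all four Sparling forms are fixed on each cross-section of the wall, while lapse and shift are left free. The resulting problem is well posed modulo gauge on every stationary vacuum background, in every compact cavity on which the Killing field is timelike. No convexity or other condition on the wall is required. The second variation of the boundary Hamiltonian is conserved, the spectrum is discrete, and at most finitely many modes grow. In addition, every cavity in Minkowski spacetime or outside a Schwarzschild horizon is shown to be linearly stable. Finally, for a flat cavity bounded by any topological sphere, the evolution is complex linear in the Ashtekar connection and conserves helicity. This yields a sharp lower bound on the frequencies and a Weyl law.

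## 1 Introduction

The thermodynamics of a self-gravitating system is formulated in a finite cavity, and each ensemble corresponds to a choice of the data held fixed on the wall [1, 2]. A suitable choice makes the action differentiable. It does not guarantee that the field equations have solutions which depend continuously on their initial values. Until this is known the quasilocal Hamiltonian is only a formal generator of time evolution, a point stressed by An and Anderson [3].

Lau [4] introduced Ashtekar-type variables on the history ${}^3B$ of the two-boundary $B$. His main result writes the density of the boundary Hamiltonian as a contraction of these variables. He identified this density with a pull back of the self-dual Sparling forms, and used it to build tetrad actions for the microcanonical ensemble. The restriction to slices orthogonal to the wall was later removed [5]. These works identify the Hamiltonian but do not construct an evolution.

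More is known for other boundary data. Friedrich and Nagy [6] proved well-posedness with gauge-dependent data, and Fournodavlos and Smulevici [7] did so for totally geodesic walls. An and Anderson [8] have treated a fixed three-metric under a convexity assumption which cannot in general be dropped, as well as data involving the bulk volume form. Fixing the conformal metric and the mean curvature is ill posed already for linearized gravity in a round flat cavity [9], and a recent analysis of flat space finds a loss of derivatives for all data containing the conformal metric [10]. Stability has been studied for highly symmetric walls [11].

This paper shows that the densities in Lau's Hamiltonian provide boundary data which work for a wall of any shape. One change is made in his ensemble: the normal momentum density is fixed, in place of the condition that the slices meet the wall orthogonally. The results are the following.

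1. The linearized problem is well posed in the energy norm, modulo gauge, on every stationary background with a timelike Killing field. The spectrum is discrete and only finitely many modes can grow (Theorem 1).
2. Every cavity in Minkowski spacetime or in the Schwarzschild exterior is linearly stable (Theorem 2).
3. In a flat cavity bounded by a topological sphere the wall preserves gravitational duality, and the frequencies obey a sharp lower bound and a Weyl law (Theorem 3).

The first two appear to be the first results of their kind for boundary conditions that come from an action and place no restriction on the wall. Unlike those of [6, 7, 8], they concern only the linearized equations. Cavities containing a horizon are not covered.

The method rests on Bartnik's observation [12] that the data used here are the matching conditions for the constraints. A perturbation which preserves them can be continued by zero beyond the wall, and so the energy estimate can be carried out where there is no boundary. The closest earlier result is An's theorem [13] that Bartnik's data are elliptic for the time-independent problem. The conserved quantity is the canonical energy of Hollands and Wald [14], and its positivity in the absence of a wall is taken from [15, 16]. The last section is a spin-two counterpart of known results for the curl operator and for the electromagnetic wall on which both normal field components vanish [17].

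## 2 Preliminaries

This section fixes the notation, recalls the boundary Hamiltonian, and states the linearized problem. The geometric conventions are those of [4].

### 2.1 Conventions and assumptions

The spacetime is $M=\mathbb R\times\Sigma$. The *cavity* $\Sigma$ is a compact, connected, oriented three-manifold with smooth boundary $B$, and the *wall* is ${}^3B=\mathbb R\times B$. The surface $B$ may have any genus and any number of components. The future normal of the slices is $u$. The outward normal of $B$ in $\Sigma$ is $n$, and components along it carry the label $\vdash$. The metric and extrinsic curvature of $B$ in $\Sigma$ are $\sigma_{ab}$ and $k_{ab}$, with $k<0$ for the boundary of a Euclidean ball.

The background solves the vacuum equations with an arbitrary cosmological constant $\Lambda$. Its ADM fields $h_{ij},p^{ij},N,V^i$ are independent of $t$ and smooth up to $B$. The only further assumption is that $\partial_t$ is timelike,

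$$N>|V|\quad\text{on }\Sigma. \tag{1}$$

Integrals are taken with the background volume or area element. The spaces $H^s$ and $H^s_0$ are the usual Sobolev spaces, and $H^{-s}$ is the dual of $H^s_0$. Besides Rellich's theorem and Korn's inequality, two standard facts are used.

* *Lions' lemma* [18]. For any integer $s$, a distribution $v$ on $\Sigma$ whose first derivatives lie in $H^{s-1}$ lies in $H^s$, and $\|v\|_{H^s}\le C(\|Dv\|_{H^{s-1}}+\|v\|_{H^{s-1}})$.
* *York's decomposition* [19]. On a closed manifold, a symmetric tensor in $H^s$ is the sum of a transverse traceless (TT) tensor, a pure trace, and the trace-free part of ${\cal L}_Wh$ with $W\in H^{s+1}$. The pieces depend boundedly on the tensor, and $W$ solves an elliptic equation whose source is the divergence of the trace-free part.

### 2.2 Review of the boundary Hamiltonian

The Brown-York energy and momentum surface densities are

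$$\varepsilon=\frac{k}{\kappa},\qquad j_i=-\frac{2}{\sqrt h}\,p_{ij}n^j. \tag{2}$$

The momentum has a tangential part $j_b$ and a normal part $j_\vdash=-\sigma^{ab}K_{ab}/\kappa$. Let $s^*$ denote pull back to $B$, and let the tetrad consist of $u$, $n$ and a dyad with connection form $\tau_{\hat1\hat2b}$. The self-dual Sparling forms then satisfy

$$-\frac1\kappa\,s^*\!\left(e^{\hat\alpha}{}_0\,\sigma^{(+)}_{\hat\alpha}\right)=\left\{N\varepsilon-V^\vdash j_\vdash-V^b\Big(j_b-\frac i\kappa\tau_{\hat1\hat2b}\Big)\right\}\sqrt\sigma\,d^2x . \tag{3}$$

When $V^\vdash=0$ the right side is Lau's density $i\,\tilde\xi_{\hat r}{}^a{\cal A}^{\hat r}{}_a\,d^2x$ [4]. The additional term is the one found for non-orthogonal slices [5]. The imaginary part does not vary when the dyad and the shift are held fixed, so it suffices to retain

$$H_{\partial\Sigma}=\int_B\left(N\varepsilon-V^ij_i\right). \tag{4}$$

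By (3), fixing the dyad and the four forms $s^*\sigma^{(+)}_{\hat\alpha}$ amounts to imposing

$$\delta\sigma_{ab}=0,\qquad \delta\varepsilon=0,\qquad \delta j_b=0,\qquad \delta j_\vdash=0\qquad\text{on }{}^3B. \tag{5}$$

These are the boundary conditions studied here. They are the natural ones for the microcanonical action $\int(p^{ij}\dot h_{ij}-N{\cal H}-V^i{\cal H}_i)$ when lapse and shift are unrestricted on the wall, as formula (11) below shows.

### 2.3 Linearized version of the microcanonical problem

From now on $2\kappa=1$. The constraints are

$${\cal H}=h^{-1/2}\left(p^{ij}p_{ij}-\tfrac12p^2\right)-h^{1/2}(R-2\Lambda),\qquad {\cal H}_i=-2D_jp_i{}^j .$$

A perturbation of the Cauchy data is written $z=(q,\varpi)$, with $q=\delta h$ and $\sqrt h\,\varpi=\delta p$. A perturbation of lapse and shift is written $\eta=(\nu,W)$. Let $L$ be the linearized constraint operator and $L^*$ its formal adjoint. Let ${\cal S}$ be the Hessian of $\int(N{\cal H}+V^i{\cal H}_i)$ at fixed $N$ and $V$, which is formally self-adjoint. With ${\cal J}(a,b)=(b,-a)$, the linearized Einstein equations are

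$$Lz=0,\qquad \dot z={\cal J}\left({\cal S}z+L^*\eta\right). \tag{6}$$

Put $X_\eta={\cal J}L^*\eta$, and let $G'$ be the linearized Einstein tensor of $h$. The principal parts of these operators are

$$\begin{aligned}
Lz&\simeq\left(\Delta\,{\rm tr}\,q-{\rm div\,div}\,q,\ -2\,{\rm div}\,\varpi\right),\\
X_\eta&\simeq\left({\cal L}_Wh,\ DD\nu-h\Delta\nu\right),\\
{\cal S}z&\simeq\left(NG'[q]-D_V\varpi,\ 2N(\varpi-\tfrac12h\,{\rm tr}\,\varpi)+D_Vq\right).
\end{aligned} \tag{7}$$

They act between the spaces

$$L:H^1\times L^2\to H^{-1},\quad L^*:H^1\to H^{-1}\times L^2,\quad X:H^2\to H^1\times L^2,\quad {\cal S}:H^1\times L^2\to H^{-1}\times L^2 .$$

In each case the terms omitted from (7) contain at least one derivative fewer than these spaces allow. They are therefore compact.

The tensor $DD\nu-h\Delta\nu$ determines $DD\nu$ algebraically. Likewise $D{\cal L}_Wh$ determines $DDW$ up to a curvature term. Together with Korn's inequality and Lions' lemma, these facts give

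$$\|\eta\|_{H^1}\le C\left(\|L^*\eta\|_{H^{-1}\times L^2}+\|\eta\|_{L^2}\right), \tag{8}$$

$$\|\eta\|_{H^2}\le C\left(\|X_\eta\|_{H^1\times L^2}+\|\eta\|_{H^1}\right). \tag{9}$$

They also show that $\eta\in H^1$ lies in $H^2$ whenever $X_\eta\in H^1\times L^2$. None of this uses the field equations.

On shell, $X_\eta$ is the change of the Cauchy data under the vector field $\zeta=\nu u+W$ [20]. If $\eta$ is smooth and independent of $t$, then ${\cal L}_\zeta g$ is a time-independent solution of (6). Hence

$$LX_\eta=0,\qquad {\cal S}X_\eta=-L^*\eta', \tag{10}$$

where $\eta'$ is the lapse and shift of ${\cal L}_\zeta g$. These are local identities, and they hold whether or not $\zeta$ is tangent to the wall.

## 3 The cavity phase space

### 3.1 Construction and properties

If $\delta\sigma_{ab}=0$, the remaining components of $q$ on $B$ can be removed by a shift $W$ which vanishes on $B$ and has a suitable normal derivative. This does not alter (5). It is therefore assumed that $q$ vanishes on $B$.

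For such $q$ one has $n\cdot(d\,{\rm tr}\,q-{\rm div}\,q)=-2\,\delta k=-\delta\varepsilon$ and $\delta j_i=-2\varpi_{ij}n^j$. Integration by parts then yields

$$\langle L^*\eta,z\rangle=\int_\Sigma\eta\cdot Lz+\int_B\left(\nu\,\delta\varepsilon-W^i\delta j_i\right). \tag{11}$$

The constraints and the conditions (5) are thus equivalent to the vanishing of the left side for all $\eta$. Accordingly, set ${\cal Z}=H^1_0\times L^2$ and

$${\cal X}=\left\{z\in{\cal Z}:\ \langle L^*\eta,z\rangle=0\ \text{ for all }\eta\in H^1(\Sigma)\right\}. \tag{12}$$

Two properties of this space are used repeatedly.

* If the background fields are extended smoothly beyond $B$, then $z\in{\cal X}$ if and only if its extension by zero lies in $H^1\times L^2$ and solves $Lz=0$ as a distribution.
* By (8), $L^*$ has a finite-dimensional kernel and a closed range. Hence every bounded functional on ${\cal Z}$ which vanishes on ${\cal X}$ has the form $L^*\eta$ with $\eta\in H^1$.

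The symplectic form and the energy are

$$\Omega(z,z')=\langle{\cal J}^{-1}z,z'\rangle=\int_\Sigma(q\cdot\varpi'-\varpi\cdot q'),\qquad {\cal E}(z,z')=\langle{\cal S}z,z'\rangle . \tag{13}$$

On ${\cal Z}$ the form ${\cal E}$ is bounded and symmetric, and $\Omega$ is compact by Rellich's theorem. Equations (10) and (12), together with the density of smooth fields in $H^2$, give

$$\langle{\cal S}X_\eta,z\rangle=0\qquad\text{for all }\eta\in H^2(\Sigma),\ z\in{\cal X}. \tag{14}$$

Let ${\cal N}$ be the null space of $\Omega$ on ${\cal X}$. If $z\in{\cal N}$, the second property above gives $z=X_\eta$, and then $\eta\in H^2$. Conversely, every $X_\eta$ belonging to ${\cal X}$ lies in ${\cal N}$. So ${\cal N}$ consists precisely of the infinitesimal diffeomorphisms which preserve the boundary data. By (14), both $\Omega$ and ${\cal E}$ descend to the *cavity phase space*

$${\cal Q}={\cal X}/{\cal N}.$$

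This space is identified with the orthogonal complement of ${\cal N}$ in ${\cal X}$, and $\Omega$ is nondegenerate on it.

By (10) and density, ${\cal N}$ contains ${\cal G}=\{X_\eta:\eta\in H^2_0\}$, the diffeomorphisms which are trivial at the wall. The subspace ${\cal G}$ is closed by (9).

### 3.2 Relation to the boundary Hamiltonian

Consider a smooth family of solutions of the full constraints, labeled by $\lambda$, which passes through the background and has $h_{ij}$ fixed on $B$. Suppose that its first derivative $z$ at $\lambda=0$ lies in ${\cal X}$, and call its second derivative $z_2$. Differentiating $\int(N{\cal H}+V^i{\cal H}_i)=0$ twice gives

$${\cal E}(z,z)+\int_\Sigma(N,V)\cdot Lz_2=0 .$$

No boundary term arises in the first expression, because $q$ vanishes on $B$. Stationarity of the background means that $L^*(N,V)=0$. Moreover $\varepsilon$ and $j_i$ are affine in $(h,p)$ once $h_{ij}$ is fixed on $B$. Applying (11) to $z_2$ therefore yields

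$${\cal E}(z,z)=\frac{d^2}{d\lambda^2}H_{\partial\Sigma}\Big|_{\lambda=0}. \tag{15}$$

The energy is thus the second variation of Lau's Hamiltonian. In particular, a perturbation with ${\cal E}\neq0$ can be continued to second order only if the boundary data are changed at that order.

### 3.3 Lower bound on the energy

The following estimate takes the place of a convexity assumption.

**Lemma.** *There is a constant $c>0$ such that every sequence $z_m\in{\cal X}$ converging weakly to zero satisfies*

$${\cal E}(z_m,z_m)\ge c\ {\rm dist}(z_m,{\cal G})^2-o(1).$$

*Proof.* Embed $\Sigma$ in its double $\hat\Sigma$, and extend $h,p,N,V$ smoothly so that (1) continues to hold. The extension need not solve any field equation. Extend $z_m$ by zero, so that $Lz_m=0$ on $\hat\Sigma$. Compact terms tend to zero strongly along the sequence.

*Decomposition.* York's decomposition gives $q_m=a_m+{\cal L}_{W_m}h+\chi_mh$. Here $a_m$ is TT, and $W_m$ tends weakly to zero in $H^2$. The operator $\Delta\,{\rm tr}-{\rm div\,div}$ reduces to a first-order expression in $W$ on ${\cal L}_Wh$, and to $2\Delta\chi$ on $\chi h$. The scalar constraint therefore gives $\Delta\chi_m\to0$ in $H^{-1}$, and so $\chi_m\to0$ in $H^1$.

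Next, let $\nu_m$ have zero mean, with $-2\Delta\nu_m$ equal to ${\rm tr}\,\varpi_m$ minus its mean. Then $\nu_m$ tends weakly to zero in $H^2$. The tensor $\varpi_m-(DD\nu_m-h\Delta\nu_m)$ has a constant trace which tends to zero. By the vector constraint, its divergence tends to zero in $H^{-1}$. It therefore differs from a TT tensor $b_m$ by $o(1)$ in $L^2$.

With $y_m=(a_m,b_m)$ and $\eta_m=(\nu_m,W_m)$, it follows that

$$z_m=y_m+X_{\eta_m}+o(1)\qquad\text{in }H^1\times L^2(\hat\Sigma), \tag{16}$$

and $y_m$ tends weakly to zero.

*The energy controls $y_m$.* Since $z_m$ is supported in $\Sigma$, equation (14) gives $\langle{\cal S}X_{\eta_m},z_m\rangle=0$. Hence

$${\cal E}(z_m,z_m)=\langle{\cal S}y_m,y_m\rangle+\langle{\cal S}y_m,X_{\eta_m}\rangle+o(1).$$

On a pair of TT tensors, (7) becomes

$${\cal S}(a,b)\simeq\left(-\tfrac12N\Delta a-D_Vb,\ 2Nb+D_Va\right).$$

Both entries are trace-free, and their divergences consist only of commutator terms. Along the sequence these divergences are therefore bounded in $H^{-1}$ and $L^2$ respectively. After an integration by parts in $\langle{\cal S}y_m,X_{\eta_m}\rangle$ they are paired with $W_m$, which tends to zero in $H^1$, and with $D\nu_m$, which tends to zero in $L^2$. The cross term is thus $o(1)$. What remains is

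$$\begin{aligned}{\cal E}(z_m,z_m)&=\int_{\hat\Sigma}\left(\tfrac12N|Da_m|^2+2N|b_m|^2+2\,b_m\cdot D_Va_m\right)+o(1)\\
&\ge\int_{\hat\Sigma}(N-|V|)\left(\tfrac12|Da_m|^2+2|b_m|^2\right)-o(1)\ \ge\ c_1\|y_m\|^2-o(1).\end{aligned} \tag{17}$$

*The gauge transformation can be confined to the cavity.* Outside $\Sigma$, equation (16) reads $X_{\eta_m}=-y_m+o(1)$. Inequality (9), applied to the exterior, bounds the $H^2$ norm of $\eta_m$ there by $C\|y_m\|+o(1)$. Extend this exterior field to a field $\tilde\eta_m\in H^2(\hat\Sigma)$ obeying a bound of the same form. Then $\eta_m-\tilde\eta_m\in H^2_0(\Sigma)$, and

$${\rm dist}(z_m,{\cal G})\le\|z_m-X_{\eta_m-\tilde\eta_m}\|\le C\|y_m\|+o(1).$$

Together with (17), this proves the lemma. ∎

An orthonormal sequence converges weakly to zero, so the lemma has two immediate consequences.

* The index $n_-$ of ${\cal E}$, which is the largest dimension of a subspace on which ${\cal E}$ is negative definite, is finite.
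* The quotient ${\cal N}/{\cal G}$ is finite-dimensional. The gauge freedom therefore includes only a finite-dimensional family of displacements of the wall at each instant, such as the rigid motions in flat space.

## 4 Microcanonical evolution

### 4.1 Construction and properties

A continuous curve $z(t)$ in ${\cal X}$ is called a *finite-energy solution* if

$$\frac d{dt}\,\Omega(z,z')={\cal E}(z,z')\qquad\text{for all }z'\in{\cal X}. \tag{18}$$

Every smooth solution of (5) and (6) with $q=0$ on $B$ satisfies (18). Conversely, (18) says that the functional ${\cal J}^{-1}(z(t)-z(0))-{\cal S}\int_0^tz$ vanishes on ${\cal X}$. It therefore equals $L^*\zeta(t)$ for a continuous curve $\zeta$ in $H^1$, and (6) holds with $\eta=\dot\zeta$. Thus (18) is the full linearized problem, with lapse and shift appearing as Lagrange multipliers. It involves only the class of $z$ in ${\cal Q}$.

Choose a dense sequence $e_l$ in ${\cal Q}$. For large $m$ the form

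$${\cal E}_+(z,z')={\cal E}(z,z')+m\sum_{l\le m}\Omega(e_l,z)\,\Omega(e_l,z') \tag{19}$$

is an inner product equivalent to that of ${\cal Q}$. Otherwise there would be unit vectors $z_m$ on which the $m$-th form is at most $1/m$. Then $\Omega(e_l,z_m)\to0$ for every $l$, and nondegeneracy of $\Omega$ would force $z_m$ to converge weakly to zero. This contradicts the lemma, since ${\cal E}(z_m,z_m)\le1/m$ and ${\rm dist}(z_m,{\cal G})=1$.

Define operators on ${\cal Q}$ by

$${\cal E}_+(Tz,z')=\Omega(z,z'),\qquad Fz=m\sum_{l\le m}\Omega(e_l,z)\,e_l .$$

The operator $T$ is compact, injective and skew-adjoint. Its inverse is therefore skew-adjoint with compact resolvent. Equation (18) becomes $\frac d{dt}Tz=z-TFz$. Applying Duhamel's formula to $Tz$ and cancelling $T$ shows that this is equivalent to

$$z(t)=e^{tT^{-1}}z(0)-\int_0^te^{(t-t')T^{-1}}Fz(t')\,dt' . \tag{20}$$

Since $F$ is bounded, (20) has a unique solution, whose norm grows at most exponentially. The generator $\Gamma=T^{-1}-F$ again has compact resolvent, so its spectrum consists of isolated eigenvalues $-i\omega$ of finite multiplicity.

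On the domain of $\Gamma$ one has $\Omega(\Gamma z,z')={\cal E}(z,z')$. Hence ${\cal E}(\Gamma z,z')=\Omega(\Gamma z',\Gamma z)$ is antisymmetric in $z$ and $z'$, and ${\cal E}$ is conserved.

Consider next a finite-dimensional sum of generalized eigenspaces with ${\rm Im}\,\omega>0$. Its elements decay as $t\to-\infty$, so the Hermitian extension of ${\cal E}$ vanishes on it. It meets $\ker{\cal E}=\ker\Gamma$ only at zero. Its projection onto the negative spectral subspace of ${\cal E}$ is therefore injective, and its dimension is at most $n_-$.

The cavity is called *stable* if ${\cal E}$ is positive definite on ${\cal Q}$. In that case the Cauchy-Schwarz inequality shows that unit vectors whose energy tends to zero converge weakly to zero, which the lemma forbids. One may then take ${\cal E}_+={\cal E}$ and $F=0$, and the spectral theorem for $T$ supplies a complete set of modes.

### 4.2 Smoothness of the modes

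Let $z\in{\cal X}$ be orthogonal to ${\cal G}$, let $\eta\in H^1$, and suppose that

$${\cal S}z+L^*\eta=\Phi . \tag{21}$$

It is shown here that $\Phi\in H^{s-1}\times H^s$, for an integer $s\ge1$, implies $z\in H^{s+1}\times H^s$ and $\eta\in H^{s+1}$. The argument is Nirenberg's method of difference quotients [21].

Equation (21), the condition (12) and orthogonality to ${\cal G}$ together form a system $Pv=(\Phi,0,0)$ for $v=(z,\eta)$. The operator

$$P:{\cal Z}\times H^1\to{\cal Z}^*\times(H^1)^*\times H^{-2}$$

is given by integral forms with smooth coefficients.

Suppose that $v_m$ tends weakly to zero and that $Pv_m\to0$. Since $L^*$ and $X|_{H^2_0}$ have closed range, $z_m$ is within $o(1)$ of an element of ${\cal X}$ orthogonal to ${\cal G}$. Pairing the first equation with that element gives ${\cal E}(z_m,z_m)\to0$. The lemma then gives $z_m\to0$, and (8) gives $\eta_m\to0$. Thus $P$ has a finite-dimensional kernel and a closed range. It follows that

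$$\|v\|\le C\Big(\|Pv\|+\sum_l|\langle v,\varphi_l\rangle|\Big)$$

for finitely many smooth compactly supported fields $\varphi_l$.

The flow of a vector field tangent to $B$ preserves all the spaces involved. It changes the coefficients of $P$ by an amount proportional to the flow parameter. Applying the last estimate to difference quotients along such flows shows, by induction, that up to $s$ tangential derivatives of $v$ lie in ${\cal Z}\times H^1$.

The normal derivatives are recovered from the equations. Let a prime denote $\partial_n$ and a hat the trace-free part tangent to $B$. Up to terms which are of lower order or contain a tangential derivative, the system determines the following quantities in turn.

* The constraints determine $({\rm tr}_Bq)''$ and $(\varpi_{ni})'$.
* Orthogonality to ${\cal G}$ determines $(q_{ni})'''$ and $({\rm tr}_B\varpi)''$.
* Equation (21) determines $\frac12N\hat q''+V^\vdash\hat\varpi'$ and $2N\hat\varpi+V^\vdash\hat q'$. Since $N^2>(V^\vdash)^2$, it determines $\hat q''$ and $\hat\varpi'$ separately.
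* The remaining components of (21) determine $\nu''$ and $W'$.

Lions' lemma now raises the regularity by one order at a time, which proves the assertion.

If $z$ lies in the domain of $\Gamma$, then (21) holds with $\Phi={\cal J}^{-1}\Gamma z$. By induction, the domain of $\Gamma^s$ is contained in $H^{s+1}\times H^s$. The modes are therefore smooth. So are the solutions arising from the dense set of data in the domain of every power of $\Gamma$, along with their lapse and shift. By (11), these solutions obey (5) pointwise.

The preceding arguments establish the main result of the paper.

**Theorem 1.** *Let the background be a stationary vacuum solution satisfying (1), and let the wall be arbitrary. Then the following statements hold for the linearized Einstein equations with the boundary conditions (5).*

1. *Each initial value in ${\cal Q}$ determines exactly one finite-energy solution in ${\cal Q}$, and $\|z(t)\|\le Ce^{C|t|}\|z(0)\|$.*
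2. *The second variation ${\cal E}$ of the boundary Hamiltonian is conserved.*
3. *The frequencies are isolated and have finite multiplicity, and the modes are smooth. The number of exponentially growing modes is at most the finite index $n_-$.*
4. *If the cavity is stable, then $\|z(t)\|\le C\|z(0)\|$, the frequencies are real and nonzero, and the modes are complete.*

### 4.3 Nonzero boundary data

The right sides of (5) may be replaced by prescribed smooth functions on ${}^3B$. Let $z_2(t)$ be any smooth field with these boundary values. Since $L^*$ has closed range, there is a $z_3(t)\in{\cal Z}$ satisfying

$$\langle L^*\eta,z_3\rangle=-\int_\Sigma\eta\cdot Lz_2\qquad\text{for all }\eta\in H^1,$$

provided that the right side vanishes on the finite-dimensional kernel of $L^*$. The sum $z_1=z_2+z_3$ then solves the constraints with the prescribed data.

Writing the solution as $z_1+z$ adds the functional $\langle{\cal S}z_1-{\cal J}^{-1}\dot z_1,z'\rangle$ to the right side of (18). By (10) this functional vanishes on ${\cal G}$. It therefore vanishes on ${\cal N}$ under finitely many further conditions, and it then equals ${\cal E}_+(f,z')$ for a smooth curve $f$ in ${\cal Q}$. The field $w=z+f$ obeys

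$$\dot w=\Gamma w+\dot f+Ff,$$

which is solved by Duhamel's formula. Thus the boundary data can be prescribed freely, apart from finitely many necessary linear conditions at each instant, and the solution depends continuously on them.

## 5 Flat and Schwarzschild cavities

This section determines the sign of the energy for two backgrounds. It then returns to the Ashtekar variables, which give an explicit description of the flat case.

### 5.1 Stability

Let $\Sigma_1\subset\Sigma_2$ be cavities in the same background. Extension by zero maps ${\cal X}(\Sigma_1)$ into ${\cal X}(\Sigma_2)$ and preserves both ${\cal E}$ and $\Omega$. Suppose that $\Sigma_2$ is stable. Then ${\cal E}\ge0$ on ${\cal X}(\Sigma_1)$, and any element of zero energy is null for $\Omega$. Hence *every cavity contained in a stable cavity is stable*.

Now let $\Sigma\subset\mathbb R^3$, with $N=1$, $V=0$, $p=0$ and $\Lambda=0$. Extend $z\in{\cal X}$ by zero and take its Fourier transform. The scalar constraint says that the transverse part of $q$ is trace-free. The vector constraint says that $\varpi$ is transverse. As in the calculation of Brill and Deser [15], substitution in (13) leaves only the TT parts:

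$$\begin{aligned}{\cal E}(z,z)&=\int_{\mathbb R^3}\left(\tfrac12|\partial q^{TT}|^2+2|\varpi^{TT}|^2\right),\\ \Omega(z,z')&=\int_{\mathbb R^3}\left(q^{TT}\cdot\varpi'^{TT}-\varpi^{TT}\cdot q'^{TT}\right).\end{aligned} \tag{22}$$

Thus ${\cal E}\ge0$, and ${\cal E}(z,z)=0$ implies $z\in{\cal N}$.

For the Schwarzschild metric of positive mass it suffices to treat a spherical shell outside the horizon, in a static slice. Spherical harmonics split ${\cal X}$ into sectors which are orthogonal for both forms.

Moncrief's reduction [16] applies to smooth compactly supported solutions of the constraints in a sector with $l\ge2$. It provides gauge-invariant radial functions $\phi$ and $\Pi$, given by differential expressions in $z$, for which

$$\Omega(z,z')=\int(\phi\,\Pi'-\Pi\,\phi')\,dr_*,\qquad {\cal E}(z,z)=\int\left(\Pi^2+(\partial_{r_*}\phi)^2+U\phi^2\right)dr_* .$$

Here the primes refer to $z'$, and $U>0$ is the Regge-Wheeler or Zerilli potential. It follows that

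$${\cal E}\ge0,\qquad \Omega(z,z')^2\le C_l\,{\cal E}(z,z)\,{\cal E}(z',z').$$

These inequalities extend to the whole sector of ${\cal X}$ by density, which is seen as follows. For $l\ge2$ one recovers $\eta$ from $X_\eta$ by radial differentiation alone, as in fixing the Regge-Wheeler gauge. So $L^*$ has a differential left inverse ${\cal R}$, and $1-{\cal R}^*L$ maps test fields to solutions of the constraints. A bounded functional $\Phi$ vanishing on all such solutions therefore equals $L^*\eta$ with $\eta={\cal R}\Phi$. This is a system of ordinary differential equations for $\nu$ and $W$, and it places $\eta$ in $H^1$. Hence $\Phi$ vanishes on the whole sector.

For $l\le1$, a smooth solution of the constraints is a gauge transformation plus a change of mass or angular momentum [16, 22]. These changes are measured by surface charges on either boundary sphere, and they vanish by (5). Smooth elements are dense in ${\cal Q}$ by Section 4.2, so these sectors contribute nothing to ${\cal Q}$. Consequently ${\cal E}\ge0$ on ${\cal X}$, with equality only on ${\cal N}$.

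**Theorem 2.** *Every cavity in a flat slice of Minkowski spacetime, and every cavity outside the horizon in a static slice of the Schwarzschild spacetime, is stable. Part 4 of Theorem 1 applies to it, whatever its shape and topology.*

### 5.2 Link with the Ashtekar variables

In flat space put $({\rm curl}\,S)_{ij}=\epsilon_{jkl}\partial_kS_{il}$. This operator preserves TT tensors, and on them ${\rm curl}^2=-\Delta$. Define

$$\alpha=\tfrac12\,{\rm curl}\,q^{TT}+i\,\varpi^{TT}. \tag{23}$$

This is the linearized Sen-Ashtekar connection in the TT gauge [23]. Its curvature is the linearized self-dual Weyl tensor,

$$\Psi={\rm curl}\,\alpha=G'[q]-i\,{\rm curl}\,K,\qquad K=\tfrac12h\,{\rm tr}\,\varpi-\varpi ,$$

and is therefore supported in $\Sigma$. In terms of the Hermitian $L^2$ product, taken antilinear in its first argument, (22) becomes

$${\cal E}=2\,{\rm Re}\,(\alpha,\alpha'),\qquad \Omega=2\,{\rm Im}\,({\rm curl}^{-1}\alpha,\alpha'). \tag{24}$$

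The second expression converges because the Fourier transform of $\alpha$ is bounded near the origin.

Assume that $B$ is a topological sphere, so that the exterior is simply connected. Then $z\mapsto\alpha$ maps ${\cal Q}$ bijectively onto

$${\cal K}(\Sigma)=\left\{\alpha\in L^2(\mathbb R^3):\ \alpha\text{ is complex and TT},\ \ {\rm curl}\,\alpha=0\text{ outside }\Sigma\right\}. \tag{25}$$

Injectivity follows from Theorem 2. For surjectivity, take $\alpha\in{\cal K}(\Sigma)$ and set

$$z_0=\left(2\,{\rm curl}^{-1}{\rm Re}\,\alpha,\ {\rm Im}\,\alpha\right).$$

This field lies locally in $H^1\times L^2$ and solves the constraints. Outside $\Sigma$ both $G'[q_0]$ and ${\rm curl}\,K_0$ vanish. The lemmas of Saint-Venant and Poincaré then give $z_0=X_\eta$ there, with $\eta$ in $H^2$ up to $B$. Extend $\eta$ into $\Sigma$. The difference $z_0-X_\eta$ lies in ${\cal X}$ and has the same $\Psi$, hence the same $\alpha$.

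The space (25) is a *complex* Hilbert space. The Hermitian form $({\rm curl}^{-1}\alpha,\alpha')$ is compact and nondegenerate on it, because its imaginary part is. It is thus represented by a compact, injective, self-adjoint operator ${\cal C}$. By (24), equation (18) takes the form

$$i\,{\cal C}\dot\alpha=\alpha . \tag{26}$$

The modes are $e^{-i\omega t}\alpha_\omega$, where $1/\omega$ is an eigenvalue of ${\cal C}$. Equation (26) is invariant under the duality rotation $\alpha\to e^{i\theta}\alpha$, which is a known symmetry in the absence of a wall [24]. It also conserves the helicity $(\alpha,{\cal C}\alpha)$, whose sign on a mode is the sign of $\omega$.

### 5.3 Normal frequencies

Consider first a round ball of radius $\rho$. In its interior the Weyl tensor of a mode is TT, and the Bianchi identity gives ${\rm curl}\,\Psi=\omega\Psi$. This tensor determines the mode, since $\Psi=0$ in the ball implies $z=X_\eta$.

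On the round wall, the Gauss equation with $\delta\sigma_{ab}=0$ makes ${\rm Re}\,\Psi_{nn}$ a nonzero multiple of $\delta k$. Also ${\rm Im}\,\Psi_{nn}$ is a nonzero multiple of the surface curl of $\delta j_b$. The function $\psi=x^ix^j\Psi_{ij}$ therefore satisfies

$$\Delta\psi=-\omega^2\psi,\qquad \psi|_B=0 . \tag{27}$$

It has no components with $l\le1$, because the flux of $\Psi_{ij}Y^j$ through each concentric sphere vanishes for every conformal Killing field $Y$.

Moreover, $\psi$ determines $\Psi$. Indeed, the vector $v_j=x^i\Psi_{ij}$ obeys ${\rm curl}\,v=\omega v$. If $\psi=0$, then $v$ is tangent to the concentric spheres and has vanishing surface divergence and curl, so $v=0$. Then $\Psi$ is a TT tensor on each two-sphere, and it vanishes as well.

Conversely, take a regular helicity-two spherical wave with $l\ge2$ whose $\psi$ vanishes on $B$. A shift $W$ removes $\delta\sigma_{ab}$, and the Gauss equation then gives $\delta k=0$. The one-form $K_{nb}$ is closed, say $K_{nb}=\nabla_b\chi$ with $\chi$ in the same multipole. A lapse $\nu$ changes $K$ by $-\partial\partial\nu$. It removes $K_{nb}$ and ${\rm tr}_BK$ if

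$$\partial_n\nu=\chi+\nu/\rho,\qquad \left(\Delta_B+2/\rho^2\right)\nu={\rm tr}_BK-2\chi/\rho ,$$

and these equations are solvable for $l\ge2$. The wave then satisfies (5). The frequencies of the ball are therefore given exactly by

$$J_{l+1/2}(|\omega|\rho)=0,\qquad l\ge2, \tag{28}$$

where $J_{l+1/2}$ is the Bessel function. Each root occurs with both signs of $\omega$ and with multiplicity $2l+1$.

General cavities are handled by comparison. The reciprocal of the lowest frequency is the norm of $\Omega$ relative to ${\cal E}$. By Section 5.1 this norm cannot decrease when the cavity is enlarged, so (28) bounds the frequencies of every cavity inside the ball.

Next, for a cavity bounded by a topological sphere, let $n_\pm(\omega;\Sigma)$ count the modes whose frequencies have the given sign and modulus less than $\omega$. This is the largest dimension of a subspace of ${\cal K}(\Sigma)$ on which $\pm(\alpha,{\cal C}\alpha)>\|\alpha\|^2/\omega$. The forms (13) are local, so disjoint cavities give subspaces which are orthogonal for both Hermitian forms. Hence disjoint cavities $\Sigma_1,\dots,\Sigma_m\subset\Sigma$ of this type satisfy

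$$n_\pm(\omega;\Sigma)\ge\sum_l n_\pm(\omega;\Sigma_l). \tag{29}$$

For a ball, (28) and Weyl's law for the Dirichlet Laplacian give $n_\pm\sim{\rm Vol}\cdot\omega^3/6\pi^2$, since the omitted multipoles contribute only $O(\omega)$. Fill all but an arbitrarily small part of the volume of $\Sigma$ with finitely many disjoint balls. Then (29) gives the same asymptotic expression as a lower bound for $\Sigma$. Filling the complement of $\Sigma$ in a large ball in the same way, and applying (29) to that ball, gives the matching upper bound.

**Theorem 3.** *Every frequency of a flat cavity contained in a ball of radius $\rho$ satisfies $|\omega|\ge x_0/\rho$, where $x_0\approx5.76$ is the first positive zero of $J_{5/2}$. The ball attains this bound. If $B$ is a topological sphere, then the evolution is the duality-invariant equation (26) on the space (25), helicity is conserved, and*

$$n_\pm(\omega;\Sigma)\sim\frac{{\rm Vol}(\Sigma)}{6\pi^2}\,\omega^3\qquad(\omega\to\infty).$$

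Thus, to leading order, the microcanonical wall encloses the two helicities of the graviton with the usual density of modes.

## Conventions table

| | Background | Perturbation |
|---|---|---|
| Cauchy data | $(h_{ij},p^{ij})$ | $z=(q,\varpi)$ |
| Lapse and shift | $(N,V^i)$ | $\eta=(\nu,W)$ |
| Constraints | ${\cal H},\ {\cal H}_i$ | $Lz$ |
| Data fixed on the wall | $\sigma_{ab},\ \varepsilon,\ j_b,\ j_\vdash$ | zero, except in Section 4.3 |
| Energy | $H_{\partial\Sigma}$ | ${\cal E}$ |
| Diffeomorphisms | | $X_\eta$; ${\cal G}\subset{\cal N}$ |
| Phase space | | ${\cal Q}={\cal X}/{\cal N}$ |
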